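# A parity criterion for the orbit rigidity matrix in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schulze and Whiteley showed that a symmetry-generic framework has a symmetry-preserving flex when its orbit rigidity matrix has too few rows, and they asked for necessary and sufficient conditions. We give such conditions, and a deterministic polynomial-time algorithm, for every finite symmetry group of the plane, with fixed joints and bars allowed. This includes the open even dihedral case. The method also decides ordinary infinitesimal rigidity for all abelian plane point groups, and it proves the two remaining cases of the symmetric Laman conjecture of Connelly, Fowler, Guest, Schulze and Whiteley.

## 1. Introduction

### Setting

Let a finite group $\Gamma\le O(2)$ act on a finite simple graph $G=(V,E)$. A configuration $p:V\to\mathbb R^2$ is *symmetric* if $p_{gv}=gp_v$ for all $g$ and $v$. As in [SW], we assume that some symmetric configuration is injective. *Generic* means outside a proper algebraic subset of the space under consideration.

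For $H\le\Gamma$, let $f(H)$ be the dimension of the subspace fixed by $H$. It is $2$ if $H$ is trivial, $1$ if $H$ is generated by a reflection, and $0$ otherwise. The symmetric configurations form a space of dimension $c=\sum_v f(\Gamma_v)$, where $v$ runs over representatives of the vertex orbits and $\Gamma_v$ is the stabiliser.

Let $\mathcal E$ be a set of oriented representatives of the edge orbits. The *orbit matrix* has $c$ columns and one row for each $uv\in\mathcal E$. That row is the functional $w\mapsto\langle p_u-p_v,w_u-w_v\rangle$ on symmetric velocity fields.

Schulze and Whiteley proved, in every dimension, that its kernel is the space of symmetric infinitesimal motions. They deduced the following flexibility criterion [SW, Theorems 6.1, 7.1, 7.2]. Let $m$ be the dimension of the space of symmetric trivial motions. If $|\mathcal E|<c-m$, then a generic symmetric framework whose joints span the space has a symmetry-preserving finite flex.

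This condition is not necessary: it misses Bottema's mechanism, for example. In [SW, §9.1] they ask for exact conditions for the orbit matrix to be independent or of full rank.

### Best previous results

* **Forced symmetry.** Malestein and Theran [MT1] characterised independence for rotation groups and for a single reflection. Jordán, Kaszanitzky and Tanigawa [JKT] also treated dihedral groups of order $2k$ with $k$ odd, acting freely on $V$. They showed that their sparsity counts are insufficient for even $k$, and left that case open.
* **Infinite groups.** Characterisations are known for orientation-preserving groups [MT2, B], and for the wallpaper groups $pm$, $cm$, $pg$ with a fixed lattice [EKS].
* **Ordinary infinitesimal rigidity of generic symmetric frameworks.** This is characterised for a single reflection, and for rotation groups of order $2$, $4$, $6$ or of odd order below $1000$. These results are due to Schulze and Tanigawa [ST], to Clinch, Ikeshita and Tanigawa (see [LS]), and to La Porta and Schulze [LS]. The natural counts are insufficient for even orders at least $8$ [LS].
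* **Isostatic frameworks.** Connelly, Fowler, Guest, Schulze and Whiteley [CFGSW] showed that only the nontrivial groups $\mathcal C_2,\mathcal C_3,\mathcal C_s,\mathcal C_{2v},\mathcal C_{3v}$ can occur, and conjectured a Laman-type characterisation. Schulze [S] proved it for the first three. To my knowledge the two dihedral cases have remained open.

### New results

For $F\subseteq\mathcal E$ put
$$\rho(F)=c-\sum_K f(\Gamma_K).\tag{1}$$
Here $K$ runs over representatives of the orbits of connected components of the graph $(V,\Gamma F)$, and $\Gamma_K$ is the stabiliser of $K$. Isolated vertices count as components.

Let $\Gamma$ act on $V\times\{+,-\}$ by $g(v,\varepsilon)=(gv,\varepsilon\det g)$. For $B\subseteq F$, the *lift* $G(F,B)$ is the graph on $V\times\{+,-\}$ whose edges are all $\Gamma$-images of
$$(u,+)(v,+)\quad(uv\in F\setminus B),\qquad (u,-)(v,-)\quad(uv\in B).$$
Lifts are indexed by $B$, and the *parity* of a lift is that of $|B|$. A lift is *good* if exactly $c-|F|$ orbits of its components have trivial stabiliser.

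If no vertex is fixed by a nontrivial rotation, goodness has a familiar meaning. Each component of the quotient gain graph $G(F,B)/\Gamma$ has at most one cycle, and that cycle is unbalanced.

**Theorem A.** *Let $\Gamma\le O(2)$ be any finite group and let $I\subseteq\mathcal E$. The following are equivalent.*

1. *The rows $I$ of the orbit matrix are independent at a generic symmetric configuration.*
2. *Every nonempty $F\subseteq I$ has good lifts of both parities.*
3. *$|F|\le\rho(F)$ for all $F\subseteq I$, and every minimal nonempty $F\subseteq I$ with $|F|=\rho(F)$ has good lifts of both parities.*

*The generic rank can be computed in deterministic polynomial time. A generic symmetric framework whose joints affinely span the plane has a symmetry-preserving finite flex if and only if no set of $c-m$ edge orbits satisfies these conditions.*

Corollary 7 gives the corresponding criterion for all wallpaper and frieze groups, with fixed or flexible lattice.

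**Theorem B**, stated in Section 4, gives an exact criterion and a polynomial-time algorithm for the block of the rigidity matrix belonging to any one-dimensional character of $\Gamma$. It decides ordinary infinitesimal rigidity for every abelian $\Gamma$, including $\mathcal C_{2v}$ and rotation groups of all orders.

Recall that $G$ is a *Laman graph* if $|E|=2|V|-3$ and every subgraph $(V',E')$ with an edge has $|E'|\le2|V'|-3$.

**Theorem C.** *Let $\Gamma$ be dihedral of order $4$ or $6$. Suppose that $G$ is a Laman graph, that no nontrivial rotation fixes a vertex, and that every element of order two fixes exactly one edge. Then a generic symmetric framework on $G$ is isostatic.*

These conditions are necessary by [CFGSW], so Theorem C completes the proof of their conjecture in the plane.

All results here are planar. An analogue of Theorem A in dimension three would contain the open problem of characterising generic rigidity in $\mathbb R^3$. Running times count arithmetic operations in the field of the coefficients, which can be taken cyclotomic in Theorems A and B. For Rado's theorem, matroid union and intersection, and submodular minimisation, see [Sch].

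## 2. Pairs of linear forms

Let $X,Y$ be finite-dimensional complex vector spaces and $\mathcal E$ a finite set. For each $e\in\mathcal E$ take nonzero forms $a_e,b_e\in X^*$ and arbitrary forms $\alpha_e,\beta_e\in Y^*$. For $x\in X$ define
$$r_e(x)=b_e(x)\alpha_e-a_e(x)\beta_e\in Y^*,\qquad s_e(x)=b_e(x)a_e-a_e(x)b_e\in X^*.$$

Let $M$ and $S$ be the matroids represented by the $r_e(x)$ and the $s_e(x)$ at generic $x$, or equivalently over the function field $\mathbb C(X)$. Thus $S$ is the special case $(\alpha_e,\beta_e)=(a_e,b_e)$ of $M$. We have $s_e=b_e^2\,d(a_e/b_e)$. By the Jacobian criterion, a set is independent in $S$ exactly when its *slopes* $a_e/b_e$ are algebraically independent.

In this section put
$$\rho(F)=\dim\operatorname{span}\{a_e,b_e:e\in F\},\qquad \sigma(F)=\dim\operatorname{span}\{\alpha_e,\beta_e:e\in F\}.$$

For $B\subseteq F$, the *transversal* of $F$ indexed by $B$ consists of $b_e$ for $e\in B$ and $a_e$ for $e\in F\setminus B$. Its parity is that of $|B|$. By Rado's theorem, $F$ has a linearly independent transversal if and only if $|F'|\le\rho(F')$ for all $F'\subseteq F$.

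The first lemma comes from differentiating a generic stress, a device familiar from global rigidity [C].

**Lemma 1.** *Let $C$ be a circuit of $M$ and let $x$ be generic. Suppose that $y\in Y$ is annihilated by $r_e(x)$ for all $e\in C$. Then*
$$N=\{e\in C:(\alpha_e(y),\beta_e(y))\ne(0,0)\}$$
*is empty or dependent in $S$.*

*Proof.* There are nonzero polynomials $\omega_e$ on $X$ with $\sum_{e\in C}\omega_er_e=0$ identically. Since $x$ is generic, all $\omega_e(x)$ and $a_e(x)$ are nonzero, and the $s_e(x)$ represent $S$.

Differentiate the identity at $x$ in a direction $h\in X$, and evaluate at $y$. The terms containing derivatives of the $\omega_e$ vanish, because $r_e(x)(y)=0$. This leaves
$$\sum_{e\in C}\omega_e(x)\big(b_e(h)\alpha_e(y)-a_e(h)\beta_e(y)\big)=0.$$

The equation $r_e(x)(y)=0$ also gives $(\alpha_e(y),\beta_e(y))=\mu_e\,(a_e(x),b_e(x))$ for a scalar $\mu_e$. Substituting, and using that $h$ is arbitrary, we get
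$$\sum_{e\in C}\omega_e(x)\,\mu_e\,s_e(x)=0.$$
The support of this relation is $N$. ∎

Call $F$ *critical* if it is a minimal nonempty set with $\rho(F)\le|F|$. The next lemma is a case of Lovász's theorem on Dilworth truncation [L]. We include a short proof.

**Lemma 2.** *The circuits of $S$ are the critical sets, and they satisfy $\rho(F)=|F|$.*

*Proof.* Every $s_e(x)$ annihilates $x$, whereas $a_e$ does not. So a nonempty set $F$ has rank at most $\rho(F)-1$ in $S$, and it is dependent if $\rho(F)\le|F|$. It remains to show that each circuit $F$ has $\rho(F)=|F|$.

Let $y$ be annihilated by all $s_e(x)$, $e\in F$, and fix $e'\in F$. After subtracting a multiple of $x$ from $y$, we have $a_{e'}(y)=b_{e'}(y)=0$. Apply Lemma 1 with $M=S$. The set $N$ is a proper subset of the circuit $F$, so it is empty.

Hence the common kernel of the $s_e(x)$, $e\in F$, is the direct sum of $\mathbb Cx$ and the common kernel of the $a_e,b_e$, $e\in F$. Therefore $|F|-1=\rho(F)-1$. ∎

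If $\rho(F)=|F|$, respectively $\sigma(F)=|F|$, define
$$P_F(t)=\det(a_e-t_eb_e)_{e\in F},\qquad Q_F(t)=\det(\alpha_e-t_e\beta_e)_{e\in F}.\tag{2}$$
Each determinant is computed in a basis of the span of the forms involved, so it is defined up to a nonzero scalar. Both polynomials are multiaffine, that is, of degree at most one in each variable. The coefficient of $\prod_{e\in B}t_e$ in $P_F$ is, up to sign, the determinant of the transversal indexed by $B$.

**Theorem 3.** *Suppose that $\sigma(F)\le\rho(F)$ for all $F$. Then $I\subseteq\mathcal E$ is independent in $M$ if and only if*

* *(i) $|F|\le\sigma(F)$ for all $F\subseteq I$, and*
* *(ii) there is no critical $F\subseteq I$ for which $Q_F$ is a scalar multiple of $P_F$.*

Under (i), a critical $F\subseteq I$ has $\sigma(F)=|F|$, so (ii) makes sense.

*Proof.* We first show that a critical set $F$ with $\sigma(F)=|F|$ is dependent in $M$ if and only if $Q_F\in\mathbb CP_F$.

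By Lemma 2, the slopes of $F$ are minimally algebraically dependent. Their ideal of relations is therefore a prime of height one, so it is principal, and its generator involves every variable. Every multiaffine polynomial in this ideal is thus a scalar multiple of the generator.

The polynomial $P_F$ lies in the ideal because $F$ is dependent in $S$. It is nonzero by Rado's theorem, so it generates the ideal. Finally, $F$ is dependent in $M$ exactly when $Q_F$ lies in the ideal. This proves the claim.

The necessity of (ii) follows, and that of (i) is clear.

Conversely, suppose that (i) holds and that $I$ contains a circuit $C$ of $M$. At generic $x$, the rows of $C$ span a space of dimension $|C|-1<\sigma(C)$. So there is a $y$ as in Lemma 1 with $N\neq\emptyset$. By Lemmas 1 and 2, $N$ contains a critical set $F$.

The rows of $F$ annihilate $y$, but the forms $\alpha_e,\beta_e$ with $e\in F$ do not all annihilate it. Hence
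$$\operatorname{rank}_M(F)\le\sigma(F)-1\le\rho(F)-1=|F|-1.$$
So $F$ is dependent in $M$, and by the claim (ii) fails. ∎

**Theorem 4.** *For $I\subseteq\mathcal E$, the following are equivalent.*

1. *The quadratic forms $a_eb_e$, $e\in I$, are algebraically independent.*
2. *Every nonempty $F\subseteq I$ has independent transversals of both parities.*
3. *$|F|\le\rho(F)$ for all $F\subseteq I$, and every critical $F\subseteq I$ has independent transversals of both parities.*

The case in which the $a_e$ and the $b_e$ involve disjoint sets of variables was characterised by Bernstein [B]; see also [ADT]. Reflections destroy this separation of variables.

*Proof.* Take $Y=X$ and $(\alpha_e,\beta_e)=(a_e,-b_e)$. Then $r_e=d(a_eb_e)$, $\sigma=\rho$ and $Q_F(t)=P_F(-t)$. The polynomial $P_F(-t)$ is a scalar multiple of $P_F(t)$ exactly when the degrees of all monomials of $P_F$ have the same parity. So Theorem 3 and the Jacobian criterion give (1)⇔(3). The implication (2)⇒(3) is immediate.

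Assume (3), and let $F\subseteq I$ be nonempty. By Rado's theorem, $F$ has an independent transversal $T$.

If $\rho(F)>|F|$, some unchosen form lies outside the span of $T$. Exchanging it with its partner preserves independence and changes the parity.

If $\rho(F)=|F|$, then $F$ contains a critical set $F'$. All independent transversals of $F'$ have the same span. We may therefore replace the part of $T$ on $F'$ by an independent transversal of the opposite parity. ∎

**Proposition 5.** *If $\sigma\le\rho$, the rank of $M$ can be computed in deterministic polynomial time.*

*Proof.* We use a theorem of Chatterjee, Ghosh, Gurjar and Raj [CGGR, Theorem 1.3]. It gives a deterministic polynomial-time test, over any field, for the identity
$$\det\Big(A_0+\sum_i t_iA_i\Big)=\det\Big(B_0+\sum_i t_iB_i\Big)$$
when $A_i$ and $B_i$ have rank at most one for all $i\ge1$.

By the greedy algorithm it suffices to test whether a set $I$ is independent. Check (i) by minimising the submodular function $\sigma(F)-|F|$.

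If (i) holds, then $\rho(F)-|F|$ is nonnegative and submodular on the subsets of $I$. The sets on which it vanishes are therefore closed under intersection. For each $e\in I$, find by submodular minimisation the smallest such set containing $e$, if there is one. The minimal sets so obtained are the critical subsets of $I$, and there are at most $|I|$ of them.

For each critical $F$, find an independent transversal by matroid intersection. It gives a nonzero coefficient of $P_F$. The corresponding coefficient of $Q_F$ determines the only possible $\lambda$ with $Q_F=\lambda P_F$. Each variable in (2) occurs in a single row, and $\lambda$ can be absorbed into a row, so the cited algorithm tests this identity. ∎

## 3. Forced symmetry

Let $X$ be the space of symmetric configurations $p:V\to\mathbb C^2$. Its real points are Zariski dense, so real and complex generic ranks agree.

Put $\xi(x,y)=x+iy$ and $\eta(x,y)=x-iy$. For $e=uv\in\mathcal E$ let
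$$a_e(p)=\xi(p_u-p_v),\qquad b_e(p)=\eta(p_u-p_v).\tag{3}$$
These forms are nonzero by the injectivity assumption. The product $a_eb_e$ is the squared length of $e$, and row $e$ of the orbit matrix is $\frac12d(a_eb_e)$.

**Lemma 6.** *The forms $a_e,b_e$, $e\in F$, span a space whose dimension is given by (1). The transversal of $F$ indexed by $B$ is independent if and only if $G(F,B)$ is good.*

*Proof.* A configuration $p\in X$ is annihilated by all these forms exactly when it is constant on each component $K$ of $(V,\Gamma F)$. Its value on $K$ must be fixed by $\Gamma_K$. Subject to this, the value can be chosen freely on one component in each orbit. This proves the first statement.

Define $\hat p(v,+)=\xi(p_v)$ and $\hat p(v,-)=\eta(p_v)$. In the coordinates $(\xi,\eta)$, the rotation through $\theta$ is $\operatorname{diag}(e^{i\theta},e^{-i\theta})$, and reflections are antidiagonal. Symmetry of $p$ therefore says that $\hat p(gz)=\kappa\,\hat p(z)$, where $\kappa\ne0$ depends only on $g$ and the sign of $z$.

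It follows that the transversal annihilates $p$ exactly when $\hat p$ is constant on each component of $G(F,B)$. The vertices of a component all have the same sign, so its stabiliser consists of rotations. A nontrivial stabiliser forces the constant to be zero. Each orbit of components with trivial stabiliser contributes one free constant.

So the number of such orbits is the dimension of the common kernel of the transversal. This dimension equals $c-|F|$ exactly when the transversal is independent. ∎

**Proof of Theorem A.** The equivalences follow from Theorem 4 and Lemma 6, and the algorithm from Proposition 5.

The rank of the orbit matrix is at most $c-m$. If it is smaller, there is a symmetric infinitesimal flex. At a generic configuration whose joints span the plane, this yields a symmetry-preserving finite flex [SW, Theorem 7.1].

Suppose that the rank equals $c-m$. By the constant rank theorem, the symmetric configurations near $p$ with the same edge lengths form a manifold of dimension $m$. The orbit of $p$ under the isometries commuting with $\Gamma$ also has dimension $m$, and near $p$ it lies in this manifold. So the two coincide near $p$, and there is no flex. ∎

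**Examples.** The two $K_{4,4}$ mechanisms in [SW, §7.2.1] have $\Gamma=\mathcal C_{2v}$ and $|\mathcal E|=4=c-m$, so the original count misses both. Parity detects both.

*Joints on the mirrors.* Take the joints $(\pm x_j,0)$ and $(0,\pm y_k)$, with $j,k\in\{1,2\}$. The four pairs of forms are $(x_j-iy_k,\ x_j+iy_k)$. A transversal is the incidence matrix of a signed $4$-cycle. It is nonsingular exactly when $|B|$ is odd.

*Bottema's mechanism.* There are two free vertex orbits, with coordinates $(\xi_1,\eta_1)$ and $(\xi_2,\eta_2)$. The four pairs form two couples,
$$(\xi_1\mp\xi_2,\ \eta_1\mp\eta_2)\qquad\text{and}\qquad(\xi_1\mp\eta_2,\ \eta_1\mp\xi_2).$$
If $B$ meets each couple in an even number of elements, the transversal involves only three variables. If $B$ meets each couple once, the transversal is a balanced signed $4$-cycle. So every even transversal is dependent.

Theorem 4 needs only that the edge vectors depend linearly on the unknowns. This gives a more general statement.

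**Corollary 7.** *Let $\mathcal A$ be the affine hyperplane $\tau=1$ in a finite-dimensional real vector space. Let $\ell_e:\mathcal A\to\mathbb R^2$, $e\in I$, be nonzero affine maps, extended linearly to that space. The differentials of the functions $\|\ell_e\|^2$ are independent at a generic point of $\mathcal A$ if and only if the pairs $(\xi\circ\ell_e,\eta\circ\ell_e)$, together with the extra pair $(\tau,\tau)$, satisfy condition 2 of Theorem 4. This is decidable in deterministic polynomial time.*

*Proof.* The differentials are independent on $\mathcal A$ exactly when, together with $d(\tau^2)$, they are independent on the ambient space. By homogeneity, the generic ambient rank is attained on $\mathcal A$. Apply Theorem 4 and Proposition 5. ∎

This determines the generic rank of the orbit matrix for every wallpaper or frieze group acting with finitely many vertex and edge orbits. With a fixed lattice, the edge vectors are affine in the positions of the representative joints. With a flexible lattice, fix the linear parts of the group elements and include the translation parts of a set of generators among the unknowns. The group relations and the vertex stabilisers impose only linear conditions on these unknowns.

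## 4. Other characters and ordinary infinitesimal rigidity

Let $R:(\mathbb C^2)^V\to\mathbb C^E$ be the rigidity matrix of a symmetric framework. It is $\Gamma$-equivariant. For a character $\chi:\Gamma\to\mathbb C^*$, the *$\chi$-block* is the restriction of $R$ to the fields satisfying
$$w_{gv}=\chi(g)\,g\,w_v.\tag{4}$$
On these fields, row $ge$ is $\chi(g)$ times row $e$. So only the rows in $\mathcal E$ matter.

By injectivity, at most one vertex $o$ is fixed by a nontrivial rotation. If $o$ exists, it is fixed by all of $\Gamma$. Subtracting the constant field $w_o$ then preserves (4) and does not change $Rw$. We may therefore restrict the block to the space $Y$ of fields that satisfy (4) and vanish at $o$, if $o$ exists.

Keep the forms (3), and for $e=uv$ define forms on $Y$ by
$$\alpha_e(w)=\xi(w_u-w_v),\qquad \beta_e(w)=-\eta(w_u-w_v).$$
Then $r_e(p)$ is twice row $e$ of the $\chi$-block.

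For $H\le\Gamma$ put
$$f_\chi(H)=\dim\{z\in\mathbb C^2:\chi(g)gz=z\text{ for all }g\in H\}.$$
If $H$ is trivial or generated by a reflection, then $f_\chi(H)=f(H)$. For all other $H$ we have $f_\chi(H)\ge0=f(H)$. In particular $\dim Y=c$.

The first paragraph of the proof of Lemma 6 now shows that the function $\sigma$ of Section 2 is
$$\sigma_\chi(F)=c-\sum_{K\not\ni o}f_\chi(\Gamma_K),\tag{5}$$
with $K$ as in (1). A component containing $o$ contributes nothing to the sum in (1). Hence $\sigma_\chi\le\rho$.

**Theorem B.** *Let $\Gamma\le O(2)$ be finite and let $\chi$ be a one-dimensional character. The rows $I\subseteq\mathcal E$ of the $\chi$-block are independent at a generic symmetric configuration if and only if*

* *$|F|\le\sigma_\chi(F)$ for all $F\subseteq I$, and*
* *for every minimal nonempty $F\subseteq I$ with $|F|=\rho(F)$, the polynomial $Q_F$ is not a scalar multiple of $P_F$.*

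*The generic rank $n_\chi$ of the block can be computed in deterministic polynomial time. If $\Gamma$ is abelian and $|V|\ge2$, a generic symmetric framework is infinitesimally rigid if and only if $\sum_\chi n_\chi=2|V|-3$.*

*Proof.* Apply Theorem 3 and Proposition 5. If $\Gamma$ is abelian, then $R$ is the direct sum of its $\chi$-blocks. ∎

For general $\chi$ the second condition is an algebraic test rather than a count, but it does not involve the configuration. The coefficients of $P_F$ and $Q_F$ are determinants of incidence matrices of gain graphs whose gains are roots of unity.

## 5. Proof of Theorem C

Since $|E|=2|V|-3$, we must show that $R$ is surjective at a generic symmetric configuration. We do this separately for each irreducible representation of $\Gamma$.

Exactly one edge orbit is not free. If $|\Gamma|=4$, the unique edge fixed by the half-turn is fixed by all of $\Gamma$, so it is the unique fixed edge of each involution. If $|\Gamma|=6$, a nontrivial rotation fixing an edge would fix its ends. The three reflections are conjugate, so their fixed edges form one orbit.

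Let $e_0\in\mathcal E$ represent this orbit, and put $A=\mathcal E\setminus\{e_0\}$. The bar $e_0$ is parallel or perpendicular to a mirror, so it has a fixed real direction $n_0$.

### Step 1: one-dimensional representations

Every vertex stabiliser is trivial or generated by a reflection. So a vertex orbit $O$ contributes $2|O|/|\Gamma|$ to $c$.

Let $F\subseteq A$. Let $K$ be a component of $(V,\Gamma F)$ with at least one edge, and let $H$ be its stabiliser. The orbit of $K$ contributes the integer $2|V(K)|/|H|$ to $c$, and the integer $|E(K)|/|H|$ to $|F|$. The Laman condition gives
$$\frac{2|V(K)|}{|H|}-\frac{|E(K)|}{|H|}\ \ge\ \Big\lceil\frac3{|H|}\Big\rceil.\tag{6}$$

The right side is strictly greater than $f(H)$. It is also at least $f_\chi(H)$ for every $\chi$. This is clear if $|H|\le2$. If $|H|\ge3$, then $H$ contains a nonscalar matrix, so $f_\chi(H)\le1$.

Isolated vertices contribute zero to $\rho(F)$ and to $\sigma_\chi(F)$. Summing (6) over orbits of components, we obtain
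$$|F|<\rho(F)\quad\text{and}\quad|F|\le\sigma_\chi(F)\qquad(\emptyset\ne F\subseteq A).\tag{7}$$
By Theorem B, the rows $A$ are independent in every $\chi$-block.

The target of the $\chi$-block has one coordinate for each edge orbit on whose stabiliser $\chi$ is trivial. A nontrivial $\chi$ is nontrivial on the stabiliser of $e_0$. So its block is surjective.

For trivial $\chi$ we need all of $\mathcal E$ to be independent. The fixed direction of $e_0$ gives $\rho(\{e_0\})=1$. Together with (7), this shows that $|F|\le\rho(F)$ for all $F\subseteq\mathcal E$, and that $\{e_0\}$ is the only critical set. Both transversals of $\{e_0\}$ are independent, so Theorem 4 applies.

This finishes the case $|\Gamma|=4$. From now on $|\Gamma|=6$, and only the standard two-dimensional representation remains.

### Step 2: reduction to generic directions

Identify $\operatorname{Hom}_\Gamma(\mathbb C^2,(\mathbb C^2)^V)$ with
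$$\mathcal W=\{W:V\to\mathbb C^{2\times2}\ :\ W_{gv}=gW_vg^{-1}\}.$$
A free vertex orbit contributes $4$ to its dimension, and an orbit on the mirrors contributes $2$. So $\dim\mathcal W=2c$.

We have $6|A|+3=|E|=2|V|-3=6c-3$, and hence $|A|=c-1$. The space $\operatorname{Hom}_\Gamma(\mathbb C^2,\mathbb C^E)$ has dimension $2|A|+1=2c-1$. It therefore suffices to show that the map induced by $R$ on $\mathcal W$ has a one-dimensional kernel.

For $e=uv$ write $\Delta_eW=W_u-W_v$. The kernel is defined by the equations $(p_u-p_v)^T\Delta_eW=0$ for $e\in\mathcal E$. For $F\subseteq\mathcal E$ and $n\in(\mathbb C^2)^{\mathcal E}$, put
$$Z(F,n)=\{W\in\mathcal W:\ n_e^T\Delta_eW=0\text{ for all }e\in F\}.$$

By (7) and Lemma 2, the slopes of the edges in $A$ are algebraically independent. A generic symmetric configuration thus gives generic directions on $A$. It remains to prove:

> $(*)$ For generic $n$, the space $Z(A,n)$ has dimension $2$, and $n_0^T\Delta_{e_0}W$ does not vanish identically on it.

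### Step 3: a matroid union

We specialise directions along a decomposition into two independent sets, in the spirit of Whiteley [W]. Call a non-free vertex orbit a *mirror vertex* of the quotient multigraph $G/\Gamma$. Consider two matroids on $\mathcal E$, with rank functions $\mathrm{rk}_1$ and $\mathrm{rk}_2$.

The first is the cycle matroid of $G/\Gamma$. The second is the frame matroid of the quotient gain graph [Z], with an unbalanced loop added and contracted at each mirror vertex. A set is independent in the second matroid when each of its components is of one of two kinds:

* a tree with at most one mirror vertex;
* a graph with no mirror vertex and exactly one cycle, whose gain is not the identity.

Both rank functions are additive over connected components.

Let $F$ be nonempty and connected in $G/\Gamma$. Let $K$ be a component of $(V,\Gamma F)$ with an edge, and let $H$ be its stabiliser. Put $\delta=1$ if $H$ is trivial and $\delta=0$ otherwise. Then $F$ meets $\mathrm{rk}_1(F)+1$ vertex orbits, of which $\mathrm{rk}_2(F)+\delta$ are free. Hence
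$$\mathrm{rk}_1(F)+\mathrm{rk}_2(F)=\frac{2|V(K)|}{|H|}-1-\delta.\tag{8}$$

Let $U$ be the union of the two matroids. By the matroid union theorem, a set is independent in $U$ exactly when all its subsets $F$ satisfy $|F|\le\mathrm{rk}_1(F)+\mathrm{rk}_2(F)$. By (6) and (8), $A$ is independent in $U$. Since $G$ is connected, (8) gives $\mathrm{rk}_1(\mathcal E)+\mathrm{rk}_2(\mathcal E)=c-1=|A|$. So $A$ is a basis of $U$.

**Claim 1.** *Let $D$ be any basis of $U$ and let $n$ be generic. Then $\dim Z(D,n)=2$, and no nonzero $W\in Z(D,n)$ vanishes at a vertex.*

*Proof.* The dimension is at least $2c-2|D|=2$.

The basis $D$ splits into a spanning tree $T$ of $G/\Gamma$ and a basis $L$ of the second matroid. The size of $L$ is the number of free vertex orbits. So every component of $(V/\Gamma,L)$ contains either a mirror vertex or a cycle of nonidentity gain.

Changing the representative or orientation of an edge only changes $n_e$ by a fixed invertible matrix. We may therefore choose vertex representatives so that the edges of $T$ join representatives. Write each edge of $L$ as $(u,gv)$, where $u,v$ are representatives, and orient the edges consistently around each cycle.

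Fix a real vector $\nu$ that is neither parallel nor perpendicular to a mirror. Let $\nu'\neq0$ be a real vector perpendicular to $\nu$. Then $\nu'$ is not an eigenvector of any $g\ne1$ in $\Gamma$. We can therefore make the following special choice of $n$:

* for $e\in T$, put $n_e=\nu$;
* for $e=(u,gv)\in L$, choose $n_e$ with $n_e^T\nu'=1$ and, if $g\ne1$, with $n_e^Tg\nu'=2$.

Suppose that $W\in Z(D,n)$ and that $\nu^TW_v=0$ at one representative $v$. The equations of $T$ give the same at every representative. So $W_v=\nu'z_v$ for row vectors $z_v$.

At a mirror vertex, $W_v$ commutes with a reflection, so its image is invariant under that reflection. This forces $z_v=0$.

The equation of $(u,gv)\in L$ reads $z_u=z_v$ if $g=1$, and $z_u=2z_vg^{-1}$ otherwise. Around a cycle of $L$ we obtain $z_u=2^kz_uh$ with $k\ge1$ and $h\in\Gamma$. The eigenvalues of $h$ have modulus one, so $z_u=0$.

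These zeros propagate along $L$, and so $W=0$.

Thus, for each representative $v$, adding the two equations $\nu^TW_v=0$ to those of $Z(D,n)$ leaves only the zero solution. This is an open condition on $n$, so it holds for generic $n$. Both assertions follow. ∎

**Claim 2.** *For generic $n$, some $W\in Z(A,n)$ has $\Delta_{e_0}W\ne0$.*

*Proof.* Suppose instead that $\Delta_{e_0}$ vanishes on $Z(A,n)$ for generic $n$. Let $C$ be the unique circuit of $U$ in $\mathcal E=A\cup\{e_0\}$. It contains $e_0$.

For $e\in C\setminus\{e_0\}$, the set $D=\mathcal E\setminus\{e\}$ is a basis. Our assumption gives $Z(A,n)\subseteq Z(D,n)$, and Claim 1 makes this an equality. The right side does not depend on $n_e$. Varying $n_e$, we conclude that $\Delta_e$ vanishes on $Z(A,n)$. So every $W\in Z(A,n)$ is constant on each component of $(V,\Gamma C)$.

Being a circuit, $C$ is connected in $G/\Gamma$ and satisfies $|C|=\mathrm{rk}_1(C)+\mathrm{rk}_2(C)+1$. Let $K$ be the component of $(V,\Gamma C)$ containing $e_0$. Its stabiliser $H$ contains the reflection that fixes $e_0$.

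If $|H|=2$, then (8) gives $|C|=|V(K)|$. Each free orbit in $C$ contributes two edges to $K$, and the orbit of $e_0$ contributes one. So $|E(K)|=2|V(K)|-1$, contradicting the Laman condition.

Hence $H=\Gamma$. The constant value of $W$ on $K$ commutes with $\Gamma$, so it is a scalar matrix $\lambda\,\mathrm{Id}$. Then $W-\lambda\,\mathrm{Id}$ lies in $Z(A,n)$ and vanishes at a vertex, so it is zero by Claim 1. Thus $\dim Z(A,n)=1$, contradicting Claim 1. ∎

### Step 4: the prescribed direction of $e_0$

The first half of $(*)$ is Claim 1. Suppose that the second half fails, so that $n_0^T\Delta_{e_0}W=0$ on $Z(A,n)$ for generic $n$.

Let $J$ be the rotation through $\pi/2$. Since $Jg=\pm gJ$ for all $g\in\Gamma$, the map $W\mapsto JWJ^{-1}$ preserves $\mathcal W$. It carries $Z(A,n)$ onto $Z(A,Jn)$.

For generic $n$, our supposition applies to both $n$ and $Jn$. So every $W\in Z(A,n)$ satisfies
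$$n_0^T\Delta_{e_0}W=0\qquad\text{and}\qquad n_0^TJ\,\Delta_{e_0}W=0.$$
Since $n_0$ is real and nonzero, the rows $n_0^T$ and $n_0^TJ$ are independent. Hence $\Delta_{e_0}W=0$, contradicting Claim 2.

This proves $(*)$, and with it Theorem C. ∎
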